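\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{theorem}
\usepackage{hyperref}

\theoremstyle{change}
\newtheorem{definition}{Definition:}[section]
\newtheorem{theorem}[definition]{Theorem:}
\newtheorem{proposition}[definition]{Proposition:}
\newtheorem{lemma}[definition]{Lemma:}
\newtheorem{corollary}[definition]{Corollary:}
{\theorembodyfont{\rmfamily} \newtheorem{remark}[definition]{Remark:}}
\newenvironment{proof}{{\bf Proof:}}{\qquad \hspace*{\fill} $\Box$}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\sep}{\operatorname{sep}}
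\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title{Integral formulas for the entropy of time-dependent smooth dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kawan expressed the topological entropy $h$ of a uniformly expanding, $\CC^2$-bounded sequence of maps as the growth rate of the integral of the Jacobian. We determine what remains of this formula for arbitrary $\CC^r$-bounded sequences of self-maps of a closed $d$-manifold. If the Jacobian is replaced by the curvature density of the orbit graph, the resulting growth rate $\kappa$ satisfies $h\le\kappa\le h+(dR-h)/(r-1)$, where $R$ is the growth rate of the derivatives. The upper bound is attained for every finite $r\geq2$ and in every dimension. For $r=\infty$ we obtain exact formulas for entropy and pressure, and for expanding sequences we recover Kawan's formula. We also prove a converse: the entropy of all $\CC^r$-bounded sequences can be computed by integrating functions of the $s$-jets along orbits if and only if $r=\infty$ and $s\geq\min\{d,2\}$.
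\end{abstract}

\section{Introduction}

The topological entropy of a sequence of maps $f_\infty=(f_n)_{n\ge0}$ was defined by Kolyada and Snoha \cite{KSn}. Exact expressions for it are known for some special classes, among them piecewise monotone interval maps \cite{KMS} and nonstationary subshifts of finite type \cite{KLa}. In the smooth category, Kawan \cite[Thm.~5.5]{Kaw} proved that
\begin{equation}\label{eq_kawan}
 h_{\tp}(f_\infty)=\limsup_{n\to\infty}\frac1n\log\int_M|\det\rmD f_0^n|\,\rmd m,\qquad f_0^n=f_{n-1}\circ\cdots\circ f_0,
\end{equation}
when the $f_n$ are uniformly expanding maps of a closed manifold $M$ with uniformly bounded $\CC^2$-norms. For general time-varying systems there are upper and lower bounds in terms of the derivative; see Yang and Liberzon \cite{YLi} for recent ones.

For a single map, expansion is not needed. Przytycki \cite{Prz} and Newhouse \cite{New} bounded the entropy of a $\CC^{1+\alpha}$-system by volume growth, and Yomdin \cite{Yom} proved a reverse inequality with an error that vanishes in class $\CC^\infty$. Kozlovski \cite{Koz} showed that \eqref{eq_kawan} holds for every $\CC^\infty$-map if the determinant is replaced by the norm of the induced map on the exterior algebra. Zang \cite{Zan} recently obtained a version for $\CC^r$ surface diffeomorphisms of large entropy. In these results the upper bound for the entropy comes from invariant measures and Pesin theory, which are not available for a general sequence.

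In this paper we remove the expansion hypothesis from \eqref{eq_kawan}. Following Gromov \cite{Gr1}, we consider the orbit graph $\Gamma_n=\{(x,f_0^1(x),\dots,f_0^n(x))\}$. We measure its total absolute curvature in the sense of Chern and Lashof \cite{CLa}. This is the integral over $M$ of an explicit density $T_n$ that involves two derivatives of the maps. Let $\kappa(f_\infty)$ be its exponential growth rate, $R$ the growth rate of the derivatives, and $d=\dim M$. Our first main result, Theorem~\ref{thm_main}, states that
\begin{equation}\label{eq_intro}
 h_{\tp}(f_\infty)\le\kappa(f_\infty)\le h_{\tp}(f_\infty)+\frac{dR-h_{\tp}(f_\infty)}{r-1}
\end{equation}
for every $\CC^r$-bounded sequence, $2\le r\le\infty$. The maps may have critical points and need not be injective or surjective. For $r=\infty$ this is an exact formula, which extends to the pressure. For each finite $r$ the upper bound is attained. In the expanding case, $T_n$ agrees with $|\det\rmD f_0^n|$ up to a polynomial factor and $\kappa=h_{\tp}$ holds already for $r=2$, which gives \eqref{eq_kawan}.

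One would like to have a better integrand, which is exact in finite smoothness or uses only first derivatives as in Kozlovski's formula. Our second main result, Theorem~\ref{thm_nogo}, settles this question on every closed manifold. We allow arbitrary Borel functions of the $s$-jets along the orbit, and show that a formula valid for all $\CC^r$-bounded sequences exists if and only if $r=\infty$ and $s\ge\min\{d,2\}$.

The lower bound in \eqref{eq_intro} comes from the Chern--Lashof covering argument, applied in a Bowen-ball. It is close in spirit to Vitushkin's bounds for covering numbers; see \cite{YCo}. Curvature integrals also appear in Arnold's work \cite{Arn} on the complexity of intersections. The upper bound uses the reparametrization method of Yomdin \cite{Yom} and Gromov \cite{Gr2}, with two additions. One is a bound for the Gauss map of $\Gamma_n$ on a single chart, where the ambient dimension grows with $n$. The other is an $\ell^{r-1}$-estimate for the distribution of the charts among the Bowen-balls, which accounts for the term $-h_{\tp}$ in the numerator. Its proof is an induction on scales and dimension modelled on the broad--narrow dichotomy of Bourgain and Guth \cite{BGu}.

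Section~\ref{sec_prelim} fixes notation and defines $T_n$. Section~\ref{sec_lower} gives the lower curvature bound. Section~\ref{sec_mult} contains the $\ell^{r-1}$-estimate, and Section~\ref{sec_upper} the upper curvature bound. The entropy formulas and their sharpness are treated in Section~\ref{sec_formulas}, and the converse in Section~\ref{sec_nogo}.

\section{Preliminaries}\label{sec_prelim}

Let $M$ be a closed connected $\CC^\infty$-manifold of dimension $d\ge1$. We fix an embedding of $M$ into the unit sphere of some $\R^D$. We give $M$ the induced Riemannian metric, with volume $m$, and measure distances in $\R^D$. Entropy and pressure do not depend on this choice. We write $\Jac g=\det(\rmD g^*\rmD g)^{1/2}$. Spaces of matrices carry the Hilbert--Schmidt norm $|\cdot|$, while $\|\cdot\|$ is the operator norm. The letters $c,C$ denote positive constants that may change from line to line.

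A \emph{nonautonomous dynamical system (NDS)} on $M$ is a sequence $f_\infty=(f_n)_{n\geq0}$ of self-maps. We put $f_i^n:=f_{i+n-1}\circ\cdots\circ f_i$ and $f_i^0:=\id$. For a positive integer $r$ or $r=\infty$, the NDS is \emph{$\CC^r$-bounded} if $\sup_n\|f_n\|_{\CC^s}<\infty$ for all finite $s\le r$. In this case the limit
\[
 R:=\lim_{k\to\infty}\frac1k\log^+\sup_{i\geq0,\ x\in M}\|\rmD f_i^k(x)\|
\]
exists by subadditivity.

The \emph{Bowen-ball} $B^n(x,\ep)$ is the open $\ep$-ball for the metric $\max_{0\le i\le n}|f_0^i(x)-f_0^i(y)|$. A set is \emph{$(n,\ep)$-separated} if its points have mutual distances at least $\ep$ in this metric, and $r_{\sep}(n,\ep)$ is the largest cardinality of such a set. Let $\varphi_\infty=(\varphi_n)$ be an equicontinuous, uniformly bounded sequence of real functions, and $S_n\varphi_\infty:=\sum_{i<n}\varphi_i\circ f_0^i$. As in \cite[Sec.~3]{Kaw}, the \emph{topological pressure} is
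\[
 P_{\tp}(f_\infty;\varphi_\infty):=\lim_{\ep\searrow0}\limsup_{n\to\infty}\frac1n\log\sup_E\sum_{x\in E}\rme^{S_n\varphi_\infty(x)},
\]
where $E$ ranges over the $(n,\ep)$-separated sets. The case $\varphi_\infty=0$ gives $h_{\tp}(f_\infty)$.

Suppose now that the $f_n$ are $\CC^2$. Put $N:=(n+1)D$ and
\[
 F_n:=(f_0^0,f_0^1,\dots,f_0^n):M\to\R^N,\qquad \Gamma_n:=F_n(M),\qquad J_n:=\Jac F_n.
\]
Then $F_n$ is an embedding, and $\Gamma_n$ lies in the sphere of radius $\sqrt{n+1}$. Let $P_n(x)$ be the orthogonal projection of $\R^N$ onto the image of $\rmD F_n(x)$, and let $V_x:=\ker P_n(x)$ be the normal space. The shape operator $H_v$ of $v\in V_x$ is the symmetric operator on the tangent space of $\Gamma_n$ given by
\[
 \langle H_v\,\rmD F_n\xi,\rmD F_n\xi'\rangle=\langle v,\nabla^2F_n(\xi,\xi')\rangle,\qquad \xi,\xi'\in T_xM.
\]
With $v=(v_0,\dots,v_n)$ a standard Gaussian vector in $V_x$, we define the \emph{curvature density}
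\[
 T_n(x):=\frac{J_n(x)}{(2\pi)^{d/2}}\,\E|\det H_v|=\frac{1}{(2\pi)^{d/2}J_n(x)}\,\E\Bigl|\det\sum_{i=0}^n\langle v_i,\nabla^2f_0^i(x)\rangle\Bigr|.
\]
It is a continuous function of the $2$-jets of $f_0,\dots,f_{n-1}$ along the orbit of $x$. We put
\[
 \tau_n(B):=\int_BT_n\,\rmd m,\qquad \kappa(f_\infty):=\limsup_{n\to\infty}\frac1n\log\tau_n(M).
\]

The $\CC^1$-map $(x,v)\mapsto v$ from the normal bundle to $\R^N$ has Jacobian $|\det H_v|$ with respect to the volume of $\Gamma_n$ and Lebesgue measure on the fibers. Hence, for Borel sets $B$ and Borel functions $\chi\geq0$, the area formula gives
\begin{equation}\label{eq_area}
 \int_{\R^N}\#\{x\in B: a\in V_x\}\,\chi(a)\,\rmd a=\int_B\int_{V_x}\chi(v)|\det H_v|\,\rmd v\,J_n(x)\,\rmd m(x).
\end{equation}
Taking the Gaussian density for $\chi$, we obtain the Kac--Rice identity
\begin{equation}\label{eq_kacrice}
 \tau_n(M)=\E\,\#\Bigl\{\mbox{critical points of }\sum_{i=0}^n\langle a_i,f_0^i(\cdot)\rangle\Bigr\},
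\end{equation}
where the $a_i$ are independent standard Gaussian vectors in $\R^D$. Thus $\tau_n(M)$ is the normalized total absolute curvature of $\Gamma_n$.

Finally, let $Q:=(0,1)^d$ and $\|g\|_r:=\max_{1\le s\le r}\sup\|\rmD^sg\|$. This seminorm does not involve the values of $g$. The \emph{complexity} of a semialgebraic set is the sum of the degrees of the polynomials describing it, and that of a map is the complexity of its graph. We use the Yomdin--Gromov algebraic lemma in the following form; see \cite{Gr2,Bur} and \cite[Thm.~1]{BNo}.

\begin{lemma}\label{lem_alg}
Let $r$ be finite, and let $X\subset[0,1]^k$ be semialgebraic, of dimension at most $d$ and complexity at most $\beta$. There is $C=C(k,d,r,\beta)$ such that $X$ is covered by the images of at most $C$ semialgebraic $\CC^r$-maps $\psi:Q\to X$ of complexity at most $C$ with $\|\psi\|_r\le1$.
\end{lemma}

We also use B\'ezout's inequality: a system of $k$ real polynomial equations in $k$ unknowns has at most as many nondegenerate solutions as the product of the degrees \cite[Sec.~11.5]{BCR}.

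\section{Curvature of Bowen-balls}\label{sec_lower}

In this section the $f_n$ are arbitrary $\CC^2$-maps, and all constants depend only on $d$ and $D$.

\begin{lemma}\label{lem_basic}
At every $x\in M$ the following hold:
\begin{enumerate}
\item[(i)] $J_n|\det H_w|\le C|w|^d\,T_n$ for all $w\in V_x$;
\item[(ii)] $J_n\le C(n+1)^{d/2}\,T_n$;
\item[(iii)] $T_n\le C(n+1)^{d/2}\Jac P_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Assume $|w|=1$, and write the Gaussian vector as $v=sw+v'$ with $v'\perp w$. For fixed $v'$, $\det H_v$ is a polynomial in $s$ of degree at most $d$, and the coefficient of $s^d$ is $\det H_w$. All norms on such polynomials are equivalent, so $\E|\det H_v|\ge c|\det H_w|$.

(ii) The vector $w=F_n(x)$ is normal, and $H_w=-\id$. Apply (i).

(iii) Extend $v$ to a normal field and differentiate $P_nv=0$ in the direction $\xi$. This gives $(\rmD P_n\,\xi)v=H_v\,\rmD F_n\xi$. Evaluation at $v$ is a linear map of norm $|v|$, so $J_n|\det H_v|\le|v|^d\Jac P_n$. Finally, $\E|v|^d\le CN^{d/2}$.
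\end{proof}

The next proposition takes the place of the volume lemma used in \cite{Kaw}.

\begin{proposition}\label{prop_lower}
For all $x\in M$, $n\ge0$ and $\ep\in(0,1]$,
\[
 \tau_n(B^n(x,\ep))\ge c\,\ep^d(n+1)^{-d}.
\]
\end{proposition}

\begin{proof}
Let $U\subset\R^N$ be the open ball of radius $\ep/2$ around $F_n(x)$. For $a\in U$, let $F_n(y)$ be a point of $\Gamma_n$ nearest to $a$. Then $|F_n(y)-F_n(x)|<\ep$, so $y\in B^n(x,\ep)$. Both $a-F_n(y)$ and $F_n(y)$ belong to $V_y$, and hence so does $a$.

Apply \eqref{eq_area} with $B=B^n(x,\ep)$ and $\chi$ the indicator function of $U$. Let $\omega_k$ be the volume of the unit ball of $\R^k$. Each set $U\cap V_y$ has $(N-d)$-volume at most $\omega_{N-d}(\ep/2)^{N-d}$, and its vectors have length at most $2\sqrt{n+1}$. By Lemma~\ref{lem_basic}(i),
\[
 \omega_N(\ep/2)^N\le C\,\omega_{N-d}(\ep/2)^{N-d}(n+1)^{d/2}\,\tau_n(B^n(x,\ep)).
\]
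Since $\omega_k/\omega_{k-1}=\int_{-1}^1(1-s^2)^{(k-1)/2}\rmd s\ge k^{-1/2}$, we have $\omega_N/\omega_{N-d}\geq N^{-d/2}$, and the claim follows.
\end{proof}

\section{A multiplicity estimate}\label{sec_mult}

In this section and the next, $r\ge2$ is finite and $p:=r-1$. Constants in this section may depend on $d$, $D$ and $r$. We begin with the standard step of Yomdin's method.

\begin{lemma}\label{lem_yomdin}
There is $C_1$ with the following property. Let $g:Q\to\R^D$ be $\CC^r$ with $\sup\|\rmD^rg\|\le1$, and let $y\in\R^D$. Then each of the sets
\[
 \{t:|g(t)-y|\le\sqrt D\}\qquad\mbox{and}\qquad\{t:\|\rmD g(t)\|\le1\}
\]
is covered by the images of at most $C_1$ semialgebraic $\CC^r$-maps $\psi:Q\to Q$ of complexity at most $C_1$ with $\|\psi\|_r\le1$ and $\|g\circ\psi\|_r\le1$.
\end{lemma}

\begin{proof}
Let $g_0$ be the Taylor polynomial of $g$ of degree $r-1$ at the center of $Q$. Then $\sup|g-g_0|$ and $\|g-g_0\|_r$ are at most a constant $C'$. Apply Lemma~\ref{lem_alg}, after a translation and a fixed rescaling, to the graph of $g_0$ over $\{t\in Q:|g_0(t)-y|\le C'+\sqrt D\}$. This covers the first set by boundedly many maps with $\|\psi\|_r\le C$ and $\|g_0\circ\psi\|_r\le C$, and thus $\|g\circ\psi\|_r\le C$. Precomposing with boundedly many homotheties onto small subcubes reduces these bounds to $1$.

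For the second set, apply Lemma~\ref{lem_alg} to $\{t\in Q:\|\rmD g_0(t)\|\le C'+1\}$. On the image of each resulting map, $g_0$ and hence $g$ have bounded oscillation. So the second set is contained in boundedly many sets of the first kind.
\end{proof}

For $y\in\Z^D$ put $I_y:=y+[0,1)^D$. Given $g:Q\to\R^D$ and a real number $q\ge1$, let $\mu_{g,q}(y)$ be the number of half-open cubes of the grid $q^{-1}\Z^d$ that meet $g^{-1}(I_y)$. We write $|\cdot|_p$ for the $\ell^p$-norm. A single value of $\mu_{g,q}$ can be of order $q^d$. The next proposition shows that the whole $\ell^p$-norm is hardly larger.

\begin{proposition}\label{prop_mult}
For every $\delta>0$ there is $C_\delta$ such that
\[
 |\mu_{g,q}|_p\le C_\delta\,q^{d+\delta}
\]
for all $q\geq1$ and all $\CC^r$-maps $g:Q\to\R^D$ with $\|g\|_r\le q^p$.
\end{proposition}

\begin{proof}
Let $\Theta_d(q)$ be the supremum of $|\mu_{g,q}|_p$ over these maps. It is bounded on bounded intervals of $q$, and $\Theta_0=1$. We use induction on $d$. Let $\rho\in(0,1)$, to be chosen below, and let $q\ge1/\rho$ and $L:=q^p$. Split $Q$ into
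\[
 Z:=\{t:\|\rmD g(t)\|\le\rho^pL\}\qquad\mbox{and}\qquad Z':=Q\setminus Z.
\]
For a set $A$, let $\mu_A(y)$ count the grid cubes of side $1/q$ meeting $A\cap g^{-1}(I_y)$. Then $\mu_{g,q}\le\mu_Z+\mu_{Z'}$.

\emph{Step 1.} We estimate $\mu_Z$. Cover $Q$ by at most $(2/\rho)^d$ open subcubes $\alpha(Q)$, where $\alpha$ is a homothety of ratio $\rho$. The map $\tilde g:=g\circ\alpha/(\rho^rL)$ satisfies $\|\rmD^r\tilde g\|\le1$, and $\alpha^{-1}(Z)\cap Q=\{\|\rmD\tilde g\|\le1\}$. By Lemma~\ref{lem_yomdin}, $Z$ is therefore covered by the images of at most $C_1(2/\rho)^d$ maps $\phi=\alpha\circ\psi$ with
\[
 \|\rmD\phi\|\le\rho,\qquad \|g\circ\phi\|_r\le\rho^rL\le(\rho q)^p.
\]
Under $\phi$, the part in $Q$ of a grid cube of side $1/(\rho q)$ has an image of diameter at most $\sqrt d/q$. Hence $\mu_Z\le C\sum_\phi\mu_{g\circ\phi,\rho q}$, and
\[
 |\mu_Z|_p\le C_2\,\rho^{-d}\,\Theta_d(\rho q)
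\]
with $C_2$ independent of $\rho$. We now fix $\rho$ so that $C_2\rho^\delta\le1/2$. From here on, constants may depend on $\delta$ and $\rho$.

\emph{Step 2.} We estimate $\mu_{Z'}$. By monotone convergence, it suffices to bound $\mu_{Z'\cap K}$ uniformly over closed cubes $K\subset Q$ of side at least $1/2$. Extend $g|_K$ to a $\CC^r$-map on $\R^d$, again called $g$, with $\|g\|_r\le CL$.

At each $t^*\in Z'\cap K$, some partial derivative satisfies $|\partial_kg_j(t^*)|\ge cL$. The map $t\mapsto(g_j(t)/L,(t_i)_{i\ne k})$ has bounded derivatives up to order $r\geq 2$, and its derivative at $t^*$ has bounded inverse. By the inverse function theorem it has a local inverse on a cube of fixed side $b>0$, with bounded derivatives, whose image contains a ball of fixed radius around $t^*$. So $Z'\cap K$ is covered by the images of boundedly many maps $\phi:Q\to\R^d$ such that
\[
 \|\phi\|_r\le C,\qquad \|g\circ\phi\|_r\le CL,\qquad g_j(\phi(s))=a+bLs_1,
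\]
where $j$ and $a$ depend on $\phi$.

Fix such a map. Divide $(0,1)$ into $\lceil L\rceil$ equal intervals with midpoints $s^{(i)}$, and consider the slices
\[
 g^{(i)}:=g\circ\phi(s^{(i)},\cdot):(0,1)^{d-1}\to\R^D.
\]
They satisfy $\|g^{(i)}\|_r\le(C_3q)^p$ for some $C_3\ge1$. Put $\mu_i:=\mu_{g^{(i)},C_3q}$. Replacing $s_1$ by the nearest midpoint moves $g(\phi(s))$ by at most $C$, and $\phi(s)$ by at most $C/L\le C/q$. Hence
\[
 \mu_{\phi(Q)}(y)\le C\sum_i\ \sum_{|y'-y|\le C}\mu_i(y').
\]
The $j$-th coordinate of $g^{(i)}$ is the constant $a+bLs^{(i)}$, and these constants are at least $b/2$ apart. So for each $y$ the double sum has boundedly many nonzero terms. It follows that
\[
 |\mu_{\phi(Q)}|_p^p\le C\sum_i|\mu_i|_p^p\le CL\,\Theta_{d-1}(C_3q)^p.
\]
Since $L=q^p$, the induction hypothesis gives $|\mu_{Z'}|_p\le C_4q^{d+\delta}$.

\emph{Step 3.} By Steps 1 and 2, the function $\theta(q):=q^{-d-\delta}\Theta_d(q)$ satisfies $\theta(q)\le\frac12\theta(\rho q)+C_4$ for $q\ge1/\rho$. It is bounded on $[1,1/\rho]$, and therefore on $[1,\infty)$.
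\end{proof}

\section{Upper bounds for the curvature}\label{sec_upper}

Let $f_\infty$ be $\CC^r$-bounded. We extend $f_i$ to a tubular neighborhood of $M$ by $\hat f_i:=f_i\circ\pr$, where $\pr$ is the nearest point projection. Fix $\lambda>\rme^R$. There is $C_0\ge1$ such that
\begin{equation}\label{eq_growth}
 \|\rmD\hat f_i^j(x)\|\le C_0\lambda^j\qquad\mbox{for all }x\in M,\ i,j\ge0.
\end{equation}
Fix an integer $k\ge1$, and define $q$ by $q^p=2C_0\lambda^k$. If $u:Q\to M$ satisfies $\|u\|_r\le\ep\le1$, the chain rule gives $\rmD^s(f_i^k\circ u)=\rmD\hat f_i^k\cdot\rmD^su+O(\ep^2)$ for $1\le s\le r$, uniformly in $i$. We can thus fix $\ep>0$, depending on $k$, such that
\begin{equation}\label{eq_eps}
 \|u\|_r\le\ep\quad\Rightarrow\quad\|f_i^k\circ u\|_r\le q^p\ep\qquad\mbox{for all }i\geq0.
\end{equation}

Choose a finite family $\FC_\emptyset$ of smooth embeddings $\sigma_0:[0,1]^d\to M$ with $\|\sigma_0\|_r\le\ep$ such that the sets $\sigma_0(Q)$ cover $M$. An \emph{$\ell$-chart} is a composition $\sigma=\sigma_0\circ\psi_1\circ\cdots\circ\psi_\ell$, where $\sigma_0\in\FC_\emptyset$, the $\psi_i:Q\to Q$ are semialgebraic $\CC^r$-maps of complexity at most $C_1$, and
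\[
 \|\rmD\psi_i\|\le1/q,\qquad\|f_0^{ik}\circ\sigma_i\|_r\le\ep\qquad(1\le i\le\ell),
\]
with $\sigma_i:=\sigma_0\circ\psi_1\circ\cdots\circ\psi_i$.

\begin{lemma}\label{lem_chart}
There are $a$ and $C_5$, depending only on $d,D,r$, and a constant $C$ independent of $n$ and $\sigma$, such that
\[
 \tau_n(\sigma(Q))\le Cn^aC_5^\ell
\]
for all $n\geq1$ and all $\ell$-charts $\sigma$ with $\ell=\lfloor n/k\rfloor$.
\end{lemma}

\begin{proof}
We compare the Gauss map $P_n$ with a semialgebraic map and then apply B\'ezout's inequality. We may assume that $n$ is large. Cover $Q$ by the images of at most $(2n^2)^d$ homotheties $\psi_{\ell+1}:Q\to Q$ of ratio $n^{-2}$. It suffices to treat one of them. Put
\[
 t_i(t):=\psi_{i+1}\circ\cdots\circ\psi_{\ell+1}(t)\quad(0\le i\le\ell),\qquad t_{\ell+1}(t):=t,\qquad x(t):=\sigma_0(t_0(t)).
\]
Then $\|\rmD t_i\|\le n^{-2}q^{-(\ell-i)}$ for $i\le\ell$.

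\emph{Step 1.} We approximate the derivatives along the orbit by polynomials in the $t_i$. Define
\[
 A_{-1}(t):=\rmD\sigma_0(t_0(t)),\qquad A_j(t):=\rmD\hat f_j(f_0^j(x(t)))\quad(0\le j<n).
\]
Let $i=\lfloor j/k\rfloor$ for $j\ge0$, and $i=0$ for $j=-1$. Then $A_j=\alpha_j\circ t_i$, where $\alpha_{-1}=\rmD\sigma_0$ and $\alpha_j=\rmD\hat f_j\circ f_0^j\circ\sigma_i$. By the definition of a chart, $\|\alpha_j\|_{r-1}\le C$.

Let $\beta_j$ be the Taylor polynomial of $\alpha_j$ of degree $r-2$ at some point of $t_i(Q)$. Put $B_j:=\beta_j\circ t_i$ and $E_j:=A_j-B_j$. Taylor's theorem and $q^{r-1}\ge\lambda^k$ give
\begin{equation}\label{eq_error}
 \|E_j\|+\|\rmD E_j\|\le C\bigl(n^{-2}q^{-(\ell-i)}\bigr)^{r-1}\le Cn^{-2}\lambda^{-(n-j)}.
\end{equation}
In particular, for large $n$ the map $B_{-1}$ is injective, and its left inverse $B_{-1}^+:=(B_{-1}^*B_{-1})^{-1}B_{-1}^*$ is bounded in $\CC^1$.

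Consider the injective linear maps $\R^d\to\R^N$ given by
\[
 U_A:=(A_{j-1}\cdots A_0A_{-1})_{j=0}^n,\qquad U_B:=(B_{j-1}\cdots B_0B_{-1})_{j=0}^n.
\]
Let $P_A(t)$ and $P_B(t)$ be the orthogonal projections onto their images. Since $U_A=\rmD F_n\cdot\rmD\sigma_0$, we have $P_A(t)=P_n(x(t))$.

\emph{Step 2.} We show that
\begin{equation}\label{eq_compare}
 \Jac P_A\le C\Jac G,\qquad\mbox{where }G(t):=(t,P_B(t)).
\end{equation}
Define a linear map $W(t)$ of $\R^N=(\R^D)^{n+1}$ by
\[
 (Wv)_j:=v_j+\sum_{i=-1}^{j-1}A_{j-1}\cdots A_{i+1}E_iv_i,\qquad v_{-1}:=B_{-1}^+v_0.
\]
Telescoping gives $WU_B=U_A$. By \eqref{eq_growth}, the product $A_{j-1}\cdots A_{i+1}$ has norm at most $C\lambda^{j-i}$. The same holds for its derivative, by the product rule, \eqref{eq_growth} and the bound $\|\rmD A_l\|\le Cn^{-2}$. By \eqref{eq_error}, each $D\times D$ block of $W-\id$ therefore has $\CC^1$-norm at most $Cn^{-2}$. Hence $\|W-\id\|$ and $\|\rmD W\|$ are at most $C/n\le1/2$.

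Let a dot denote the derivative in a direction $\xi\in\R^d$. Differentiating $(\id-P_A)WP_B=0$ gives
\[
 \dot P_AWP_B=(\id-P_A)(\dot WP_B+W\dot P_B).
\]
Every unit vector in the image of $P_A$ has the form $Wv$ with $v=P_Bv$ and $|v|\le2$. So $\|\dot P_AP_A\|\le C(|\xi|+\|\dot P_B\|)$. Moreover, $\dot P_A=\dot P_AP_A+(\dot P_AP_A)^*$ has rank at most $2d$. Thus $|\dot P_A|\le C|\dot G|$ for all $\xi$, which implies \eqref{eq_compare}.

Let $\Omega:=\{t\in Q:\det\rmD t_0(t)\ne0\}$. The area formula, Lemma~\ref{lem_basic}(iii), \eqref{eq_compare} and the Cauchy--Binet formula now give
\begin{equation}\label{eq_minors}
 \tau_n(x(Q))\le Cn^{d/2}\int_\Omega\Jac P_A\,\rmd t\le Cn^{d/2}\sum_I\int_\Omega|\det\rmD G_I|\,\rmd t.
\end{equation}
Here $I$ ranges over the $d$-element subsets of the $d+N^2$ coordinates of $G$.

\emph{Step 3.} We bound the integrals in \eqref{eq_minors}. Let $\psi$ be a coordinate function of one of $\psi_1,\dots,\psi_{\ell+1}$. It satisfies an identity $\Pi(s,\psi(s))=0$, where $\Pi(s,z)$ is a nonzero polynomial of degree at most $\Delta=\Delta(d,D,r)$. For almost every $s$, one of the polynomials $\tilde\Pi=\partial_z^j\Pi$, $0\le j<\Delta$, satisfies
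\begin{equation}\label{eq_relation}
 \tilde\Pi(s,\psi(s))=0,\qquad\partial_z\tilde\Pi(s,\psi(s))\ne0,\qquad\rmD_s\bigl[\tilde\Pi(s,\psi(s))\bigr]=0.
\end{equation}
Indeed, $\Pi(s,\cdot)\neq0$ for almost every $s$, and we take $j+1$ to be the multiplicity of its root $\psi(s)$. The last condition holds almost everywhere because the derivative of a $\CC^1$-function vanishes at almost every point of its zero set.

All the maps $t_i$ are local diffeomorphisms on $\Omega$. Up to a null set, we can therefore split $\Omega$ into at most $\Delta^{d(\ell+1)}$ Borel sets on each of which \eqref{eq_relation} holds, for all coordinates of all $\psi_i$ at $s=t_i(t)$, with a fixed choice of the polynomials $\tilde\Pi$. Fix one such set $\Omega'$. These polynomials give $d(\ell+1)$ equations of degree at most $\Delta$ in the unknowns $t_0,\dots,t_{\ell+1}\in\R^d$. By \eqref{eq_relation}, at the point corresponding to $t\in\Omega'$ the kernel of their differential is exactly $\{(\rmD t_i(t)\xi)_i:\xi\in\R^d\}$.

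The entries of $P_B=U_B(U_B^*U_B)^{-1}U_B^*$ are quotients of polynomials in these unknowns, of degree at most $2dr(n+1)$, with denominator $\det(U_B^*U_B)\neq0$. After clearing this denominator, the condition $G_I=z$ adds $d$ polynomial equations. Distinct points $t\in\Omega'$ with $G_I(t)=z$ and $\det\rmD G_I(t)\ne0$ give distinct nondegenerate solutions of the full system. By B\'ezout's inequality there are at most $\Delta^{d(\ell+1)}(2dr(n+1))^d$ of them. Since $G_I$ takes values in $[-1,1]^d$, the area formula yields
\[
 \int_\Omega|\det\rmD G_I|\,\rmd t\le2^d\Delta^{2d(\ell+1)}(2dr(n+1))^d.
\]
There are polynomially many sets $I$ and maps $\psi_{\ell+1}$, so the lemma holds with $C_5=\Delta^{2d}$.
\end{proof}

\begin{proposition}\label{prop_upper}
Let $f_\infty$ be $\CC^r$-bounded, $2\le r<\infty$, and let $\gamma>dR/(r-1)$. Then there are $\ep,C>0$ such that for all $n\geq0$ and $x\in M$,
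\[
 \tau_n(B^n(x,\ep))\le C\rme^{\gamma n}\qquad\mbox{and}\qquad\tau_n(M)\le C\rme^{\gamma n}\,r_{\sep}(n,\ep)^{\frac{r-2}{r-1}}.
\]
\end{proposition}

\begin{proof}
Let $\delta>0$, and let $\lambda,k,q,\ep$ be as above. For a word $w=(y_1,\dots,y_\ell)$ with letters in $\Z^D$, put
\[
 M_w:=\{x\in M:f_0^{ik}(x)\in\ep I_{y_i}\mbox{ for }1\le i\le\ell\}.
\]
Starting from $\FC_\emptyset$, we construct families $\FC_w$ of $\ell$-charts whose images cover $M_w$.

For $\sigma\in\FC_w$, put $g_\sigma:=\ep^{-1}f_0^{(\ell+1)k}\circ\sigma$. By \eqref{eq_eps}, $\|g_\sigma\|_r\le q^p$. The set $g_\sigma^{-1}(I_y)$ is covered by at most $2^d\mu_{g_\sigma,q}(y)$ open subcubes $\alpha(Q)\subset Q$, where $\alpha$ is a homothety of ratio $1/q$. We have $\|\rmD^r(g_\sigma\circ\alpha)\|\le q^{p-r}\le1$. So Lemma~\ref{lem_yomdin} covers $(g_\sigma\circ\alpha)^{-1}(I_y)$ by at most $C_1$ maps $\psi$, and each $\sigma\circ(\alpha\circ\psi)$ is an $(\ell+1)$-chart. Let $\FC_{wy}$ consist of all these charts. With $\nu(w):=\#\FC_w$,
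\[
 \nu(wy)\le2^dC_1\sum_{\sigma\in\FC_w}\mu_{g_\sigma,q}(y).
\]
Minkowski's inequality and Proposition~\ref{prop_mult} give
\[
 \sum_y\nu(wy)^p\le(\Lambda\,\nu(w))^p,\qquad\Lambda:=2^dC_1C_\delta\,q^{d+\delta}.
\]
By induction, the $\ell^p$-norm of $\nu$ over the words of length $\ell$ is at most $C\Lambda^\ell$.

Now let $\ell=\lfloor n/k\rfloor$. A Bowen-ball $B^n(x,\ep)$ meets at most $3^{D\ell}$ of the sets $M_w$, so it is covered by $C(3^D\Lambda)^\ell$ charts. The Bowen-balls centered at the points of a maximal separated set cover $M$. Hence at most $3^{D\ell}r_{\sep}(n,\ep)$ of the sets $M_w$ are nonempty. By H\"older's inequality, $M$ is covered by at most
\[
 C(3^D\Lambda)^\ell\,r_{\sep}(n,\ep)^{1-1/p}
\]
charts. Lemma~\ref{lem_chart} gives both assertions with $n^a(3^DC_5\Lambda)^\ell$ in place of $\rme^{\gamma n}$.

The constants $C_0,C_1,C_5,C_\delta$ do not depend on $k$, so
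\[
 \lim_{k\to\infty}\frac1k\log(3^DC_5\Lambda)=\frac{d+\delta}{r-1}\log\lambda.
\]
It remains to choose $\delta$ and $\lambda$ so that this limit is less than $\gamma$, and then to take $k$ large.
\end{proof}

\section{Entropy formulas}\label{sec_formulas}

\begin{theorem}\label{thm_main}
Let $f_\infty$ be a $\CC^r$-bounded NDS on $M$. If $2\le r<\infty$, then
\begin{equation}\label{eq_main}
 h_{\tp}(f_\infty)\le\limsup_{n\to\infty}\frac1n\log\int_MT_n\,\rmd m\le h_{\tp}(f_\infty)+\frac{dR-h_{\tp}(f_\infty)}{r-1}.
\end{equation}
If $r=\infty$, then $\kappa(f_\infty)=h_{\tp}(f_\infty)$. More generally, in this case
\begin{equation}\label{eq_pressure}
 P_{\tp}(f_\infty;\varphi_\infty)=\limsup_{n\to\infty}\frac1n\log\int_M\rme^{S_n\varphi_\infty}\,T_n\,\rmd m
\end{equation}
for every equicontinuous and uniformly bounded sequence $\varphi_\infty$.
\end{theorem}

\begin{proof}
\emph{Step 1.} We prove ``$\le$'' in \eqref{eq_pressure} for all $r\ge2$. Given $\gamma>0$, let $\ep\le1$ be so small that $|x-y|<\ep$ implies $|\varphi_i(x)-\varphi_i(y)|\le\gamma$ for all $i$. If $E$ is $(n,\ep)$-separated, the balls $B^n(x,\ep/2)$, $x\in E$, are disjoint. By Proposition~\ref{prop_lower},
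\[
 \int_M\rme^{S_n\varphi_\infty}\,\rmd\tau_n\ge c\,\ep^d(n+1)^{-d}\rme^{-\gamma n}\sum_{x\in E}\rme^{S_n\varphi_\infty(x)}.
\]
Take growth rates, and let first $\ep$ and then $\gamma$ tend to zero. The case $\varphi_\infty=0$ is the first inequality of \eqref{eq_main}.

\emph{Step 2.} The second estimate of Proposition~\ref{prop_upper}, with $r=2$, gives $h_{\tp}(f_\infty)\le\kappa(f_\infty)\le dR<\infty$. For general finite $r$ it gives
\[
 \kappa(f_\infty)\le\frac{dR}{r-1}+\frac{r-2}{r-1}\,h_{\tp}(f_\infty),
\]
which is the second inequality of \eqref{eq_main}.

\emph{Step 3.} Let $r=\infty$ and $\gamma>0$. Apply Proposition~\ref{prop_upper} with a sufficiently large finite order of smoothness. It gives $\tau_n(B^n(x,\ep))\le C\rme^{\gamma n}$ for all small $\ep$. If $\ep$ is also as in Step 1 and $E$ is a maximal $(n,\ep)$-separated set, then
\[
 \int_M\rme^{S_n\varphi_\infty}\,\rmd\tau_n\le C\rme^{2\gamma n}\sum_{x\in E}\rme^{S_n\varphi_\infty(x)}.
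\]
This proves ``$\ge$'' in \eqref{eq_pressure}.
\end{proof}

For the volume of $\Gamma_n$ we obtain the time-dependent form of Yomdin's inequality.

\begin{corollary}\label{cor_volume}
If $f_\infty$ is $\CC^\infty$-bounded, then
\[
 \limsup_{n\to\infty}\frac1n\log\int_MJ_n\,\rmd m\le h_{\tp}(f_\infty),
\]
with equality if $d=1$.
\end{corollary}

\begin{proof}
The inequality follows from Theorem~\ref{thm_main} and Lemma~\ref{lem_basic}(ii). If $d=1$ and $2\ep$ is less than the diameter of $M$, an arc starting at $x$ eventually leaves $B^n(x,\ep)$. Hence $F_n(B^n(x,\ep))$ has length at least $\ep$, and $\int J_n\,\rmd m\ge\ep\,r_{\sep}(n,2\ep)$.
\end{proof}

Next we show that for expanding systems our formula is \eqref{eq_kawan}.

\begin{proposition}\label{prop_expanding}
Let $f_\infty$ be $\CC^2$-bounded, and assume that $|\rmD f_n(x)\xi|\ge|\xi|$ for all $n,x,\xi$ in some Riemannian metric. Then
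\[
 c\,n^{-d/2}|\det\rmD f_0^n|\le T_n\le Cn^{5d/2}|\det\rmD f_0^n|\qquad(n\ge1),
\]
and both \eqref{eq_pressure} and \eqref{eq_kawan} hold.
\end{proposition}

\begin{proof}
In our metric, the inverses of the maps $\rmD f_i^j(x)$ are uniformly bounded. Locally, $\Gamma_n$ is parametrized by its last component through $z\mapsto(g_0(z),\dots,g_{n-1}(z),z)$, where $g_i$ is a local inverse of $f_i^{n-i}$. We have $\|\rmD g_i\|\le C$, and the chain rule gives $\|\nabla^2g_i\|\le Cn$. The parametrization does not shorten tangent vectors. Hence
\[
 |\det\rmD f_0^n|\le J_n\le Cn^{d/2}|\det\rmD f_0^n|,\qquad\|H_v\|\le Cn^{3/2}|v|.
\]
Together with Lemma~\ref{lem_basic}(ii) and $\E|v|^d\le Cn^{d/2}$, this gives the bounds for $T_n$.

By the inverse function theorem, there is $\ep>0$ such that every $f_i$ is injective on every $\ep$-ball. Then $f_0^n$ is injective on $B^n(x,\ep)$, so $\tau_n(B^n(x,\ep))\le Cn^{5d/2}m(M)$. Steps 1 and 3 in the proof of Theorem~\ref{thm_main} now give \eqref{eq_pressure}, and \eqref{eq_kawan} follows.
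\end{proof}

The following example, a variant of the oscillating examples in \cite{Yom}, shows that the error term in \eqref{eq_main} is sharp. We embed $\T=\R/\Z$ as the unit circle, and $\T^d$ as the product of $d$ circles of radius $d^{-1/2}$.

\begin{proposition}\label{prop_sharp}
Let $2\le r<\infty$ and $j\in\{0,\dots,d\}$. There is a $\CC^r$-bounded NDS on $\T^d$ with $R=\log2$ and $h_{\tp}(f_\infty)=jR$ for which the second inequality in \eqref{eq_main} is an equality.
\end{proposition}

\begin{proof}
\emph{Step 1.} We treat $d=1$ and $j=0$. Let $g$ be a smooth circle diffeomorphism with $0<g'\le2$ and $g(t)=2t$ for $|t|\le1/8$. Let $b\ne0$ be a smooth function supported in $(0,1)$ with $|b|\le1$. Choose disjoint arcs $U_n$ of length $(2n)^{-2}$, and put $N_n:=\lceil2^{n/(r-1)}\rceil$.

Let $f_0$ consist, on each $U_n$, of $\lfloor N_n(2n)^{-2}\rfloor$ adjacent translates of the bump $n^{-1}N_n^{-r}b(N_nt)$, and let it vanish elsewhere. The bumps have disjoint supports, and their $\CC^r$-norms tend to zero, so $f_0$ is $\CC^r$. Put $f_n:=g$ for $n\ge1$. Then $R=\log2$, and the entropy is zero because $g$ is a circle homeomorphism.

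For large $n$ we have $2^nN_n^{-r}\le1/8$, so $f_0^i=2^{i-1}f_0$ on $U_n$ for $1\le i\le n$. Over $U_n$, the time-zero component of the unit tangent vector of $\Gamma_n$ therefore has length
\[
 \Bigl(1+\sum_{i=1}^n4^{i-1}(f_0')^2\Bigr)^{-1/2}.
\]
On each bump, $2^{n-1}|f_0'|$ takes the value $0$ and a value at least $c/n$. So the unit tangent turns by at least $cn^{-2}$ there. For a curve, $\pi\tau_n(M)$ is the length of the path traced by the unit tangent. Hence $\tau_n(\T)\ge cn^{-4}2^{n/(r-1)}$ for all large $n$.

\emph{Step 2.} Take the product of $j$ copies of the doubling map and $d-j$ copies of the system from Step 1. It has $R=\log2$ and entropy $j\log2$. The random function in \eqref{eq_kacrice} is a sum of independent functions of the separate coordinates. So $\tau_n(\T^d)$ is the product of the corresponding quantities for the factors. By Lemma~\ref{lem_basic}(ii), each doubling factor contributes at least $cn^{-1/2}2^n$. Thus $\kappa(f_\infty)\ge jR+(d-j)R/(r-1)$, as required.
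\end{proof}

\begin{remark}
Equality occurs at both ends of the range $0\le h_{\tp}\le dR$. So the upper bound in \eqref{eq_main} cannot be replaced by a smaller concave function of $h_{\tp}$. We do not determine the largest possible value of $\kappa$ when $h_{\tp}/R$ is not an integer.
\end{remark}

\section{Non-existence of simpler formulas}\label{sec_nogo}

Write $j^sf(x)$ for the $s$-jet of $f$ at $x$. It includes the points $x$ and $f(x)$.

\begin{definition}
Let $1\le s\le r\le\infty$ with $s$ finite. A \emph{local entropy formula of order $s$ for the class $\CC^r$} on $M$ is a sequence of Borel functions $\Phi_n\geq0$, defined on $n$-tuples of $s$-jets, such that every $\CC^r$-bounded NDS on $M$ satisfies $h_{\tp}(f_\infty)=\limsup_n\frac1n\log I_n(f_\infty)$, where
\[
 I_n(f_\infty):=\int_M\Phi_n\bigl(j^sf_0(x),\,j^sf_1(f_0^1(x)),\dots,j^sf_{n-1}(f_0^{n-1}(x))\bigr)\,\rmd m(x).
\]
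\end{definition}

No continuity, growth or invariance is required of the $\Phi_n$.

\begin{theorem}\label{thm_nogo}
A local entropy formula of order $s$ for the class $\CC^r$ exists on $M$ if and only if $r=\infty$ and $s\ge\min\{d,2\}$.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm_main} and Corollary~\ref{cor_volume}. For necessity we must exclude two cases:
\begin{center}
 (A) $r=\infty$, $s=1$, $d\ge2$;\qquad\qquad(B) $r<\infty$.
\end{center}
We construct random systems of positive entropy whose jets along orbits also occur, with comparable probability, in random systems of zero entropy.

\emph{Step 1.} We describe the maps to be used. Write $z=(t,y)\in\R\times\R^{d-1}$, and put
\[
 Y:=\{|y|\le1/4\},\qquad X:=[0,7]\times Y,\qquad X':=[2,6]\times Y.
\]
Identify $\R^d$ with a coordinate ball in $M$. Fix a smooth map $\varpi:M\to\R^d$ that is the identity near $X$. A function $u:\R^d\to\R$ defines the map $(t,y)\mapsto(u(t,y),y)$, and by composition with $\varpi$ a self-map of $M$. We specify maps through these functions. The initial map $f_0$ is always a fixed smooth map of $M$ onto $X$.

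Choose smooth functions $\alpha,\beta,\beta_1,\beta_2,\beta_3$ of $t$ alone, which preserve $[0,7]$, are the identity on $[2,7]$, and have the following properties:
\begin{itemize}
\item $\alpha$ is strictly increasing, and $\alpha(t)=2t$ on $[0,1/2]$.
\item $\beta$ increases from $0$ to $1$ on $[0,1/4]$, decreases to $0$ on $[1/4,1/2]$, increases on $[1/2,1]$, and is the identity on $[1,7]$. All its derivatives vanish at $1/4$ and $1/2$.
\item $\beta_1,\beta_2,\beta_3$ agree with $\beta$ on $[0,1/4]$, $[1/4,1/2]$ and $[1/2,7]$, respectively. Each maps $[0,1]$ into itself, is weakly monotone there, and is nondecreasing on $[1,7]$.
\end{itemize}
On $[0,1]$, the $\beta_i$ are obtained by continuing the branches of $\beta$ by constants. At every point of $[0,7]$, all jets of $\beta$ coincide with those of some $\beta_i$.

\emph{Step 2.} For $n\ge1$ put $\rho:=4^{-n}$ and $\eta:=\rho^k$, where $k=2$ in case (A) and $k=r$ in case (B). We construct random functions $u,\tilde u:\R^d\to[0,7]$ with the following properties:
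\begin{enumerate}
\item[(a)] Their realizations, for all $n$, form a family that is $\CC^r$-bounded on compact sets. The image of $X'$ under each associated map contains $X'$. Moreover, $u(X')\supset[0,\eta]$.
\item[(b)] There is $C$, independent of $n$, such that for every $z\in X$ and every Borel set $E$ of jets,
\[
 \PP\bigl(j^su(z)\in E,\ u(z)<\eta\bigr)\le C\rho\;\PP\bigl(j^s\tilde u(z)\in E\bigr).
\]
\end{enumerate}

In case (A), choose smooth $\phi,\tilde\phi:\R^d\to[0,6]$ that are at most $1$ for $|z|\le1$ and equal to $6$ for $|z|\ge2$. We require that $\phi(z)=|z|^2$ for $|z|\le1$, that $\phi\ge1$ elsewhere, and that $\tilde\phi(z)=(|z|-1/4)^2$ for $1/4\le|z|\le1$. Let $a$ and $\tilde a$ be uniformly distributed in the balls around $(3,0)$ of radii $1/4$ and $1/2$, respectively. Put $u:=\phi(\cdot-a)$ and $\tilde u:=\tilde\phi(\cdot-\tilde a)$.

For $y\in Y$, both functions are at most $1$ at $(3,y)$ and equal to $6$ at $(6,y)$. Also $a\in X'$ and $u(a)=0$. This proves (a). The event $u(z)<\eta$ means $|z-a|<\rho$. On this event, for $a\ne z$, the center
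\[
 \tilde a=a-\frac{z-a}{4|z-a|}
\]
lies in the larger ball and gives $j^1\tilde u(z)=j^1u(z)$. The map $a\mapsto\tilde a$ is injective, with Jacobian $(1+1/(4|z-a|))^{d-1}$. This is at least $1/(4\rho)$ because $d\ge2$, and (b) follows.

In case (B), choose a smooth $\phi:\R\to[0,6]$ with $\phi=0$ on $[2,3]$ and $\phi(6)=6$. Choose a smooth $b:\R\to[0,1]$, supported in $(0,1)$, with maximum $1$. Put $b_i(t):=b((t-2)/\rho-i)$ for the integers $0\le i<1/\rho$. With $i$ uniformly distributed, define
\[
 u:=\phi+\eta(1-b_i),\qquad\tilde u:=\phi+\eta\Bigl(1-\sum_lb_l\Bigr).
\]
Since $\eta=\rho^r$, these functions are $\CC^r$-bounded. They equal $\eta$ at $t=2$ and $6+\eta$ at $t=6$, and $u$ has a zero in $[2,3]$. This proves (a). If $u(z)<\eta$, then $b_i(t)>0$. This happens for at most one $i$, and then $u=\tilde u$ near $z$. This proves (b).

\emph{Step 3.} We assemble the maps into blocks. An \emph{active block} of size $n$ consists of a realization of $u$, followed by $2kn$ copies of $\alpha$ and then $n$ copies of $\beta$. An \emph{idle block} of size $n$ consists of a realization of $u$ or $\tilde u$, followed by $2kn$ copies of $\alpha$ and then a word of length $n$ in $\beta_1,\beta_2,\beta_3$. Note that $\alpha^{2kn}$ maps $[0,\eta]$ onto $[0,1]$ and $[\eta,7]$ onto $[1,7]$.

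Consider systems consisting of $f_0$ followed by blocks of sizes $2,4,8,\dots$ They are $\CC^r$-bounded. By (a), the image of $M$ at the start of each block lies between $X'$ and $X$.

Suppose that all but finitely many blocks are active. In each active block, every value $t\in[0,1]$ occurs when the copies of $\beta$ begin. There are two disjoint closed subintervals of $[0,1/2]$ that $\beta$ maps onto $[0,1/2]$. So an active block of size $n$ produces $2^n$ orbits separated at a fixed scale. This block ends by time $(4k+2)n+O(\log n)$. Therefore
\begin{equation}\label{eq_active}
 h_{\tp}(f_\infty)\ge h_0:=\frac{\log2}{4k+2}.
\end{equation}

Suppose instead that all blocks are idle. A composition of $l$ of the maps $\beta_i$ has at most $l+1$ intervals of monotonicity in $[0,7]$. Indeed, by induction all of these intervals but the last are mapped into $[0,1]$, and the last one is split at most once in each step. Hence, in a block of size $n$, the successive $t$-coordinates are functions of the $t$-coordinate after the first map whose total variations add up to at most $Cn^2$. We can thus divide $[0,7]$ into at most $1+Cn^2/\ep$ intervals on which each of these functions varies by at most $\ep$. The $y$-coordinate is constant after time $1$. Up to time $n$, only $O(\log n)$ blocks have begun, each of size $O(n)$. So $\log r_{\sep}(n,\ep)=O(\log^2n)$ for each $\ep$, and the entropy is zero.

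\emph{Step 4.} We compare the distributions of the jets. The \emph{random active block} uses the random function $u$. The \emph{random idle block} uses, with probability $1/2$, the function $u$ and the word $\beta_3\cdots\beta_3$. Otherwise it uses $\tilde u$ and an independent, uniformly distributed word.

Fix $z\in X$, and consider the sequence of $s$-jets along the orbit of $z$ through a block. We claim that its law for the random active block is at most $C_6$ times its law for the random idle block, where $C_6\geq1$ is independent of $z$ and $n$.

On the event $u(z)\ge\eta$, the $t$-coordinate lies in $[1,7]$ when the copies of $\beta$ begin. Replacing them by $\beta_3$ does not change the jets, so this event contributes a factor of at most $2$. On the event $u(z)<\eta$, the jet $j^su(z)$ determines the whole sequence of jets, and at least one of the $3^n$ words reproduces it. By (b), this event contributes a factor of at most $2\cdot3^nC\rho\le2C$. The claim follows.

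\emph{Step 5.} Assume that $(\Phi_n)$ is a local entropy formula, and put $\delta:=h_0/2$. There is a finite initial string $w$, consisting of $f_0$ and idle blocks, such that every continuation of $w$ by idle blocks satisfies
\begin{equation}\label{eq_idle}
 I_n\le\rme^{\delta n}\qquad\mbox{for all $n$ exceeding the length of $w$}.
\end{equation}
Otherwise, since $I_n$ depends only on the first $n$ maps, we could extend strings repeatedly and obtain a system of idle blocks with $I_n>\rme^{\delta n}$ for infinitely many $n$. This is impossible, because such a system has zero entropy.

Continue $w$ by independent random active blocks. The jets in one block determine the starting point for the next. So, for fixed $x\in M$, we can apply Step 4 successively to the $O(\log n)$ random blocks begun before time $n$. Integrating over $x$, and using Tonelli's theorem and \eqref{eq_idle}, we get
\[
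 \E\,I_n\le C_6^{O(\log n)}\,\rme^{\delta n}.
\]
By Markov's inequality and the Borel--Cantelli lemma, almost every realization satisfies $\limsup_n\frac1n\log I_n\le\delta<h_0$. This contradicts \eqref{eq_active}.
\end{proof}

\begin{remark}
Let $d\ge2$. Since $J_n$ depends only on $1$-jets, Theorem~\ref{thm_nogo} shows that the inequality in Corollary~\ref{cor_volume} is strict for some $\CC^\infty$-bounded NDS on $M$. The norm of the map induced by $\rmD f_0^n$ on the exterior algebra is at most $J_n$. So the integral in Kozlovski's formula does not even give an upper bound for the entropy of a general sequence.
\end{remark}

\end{document}
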